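\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{question}{Question}
\newtheorem*{thmMain}{Theorem \ref{thm:main}}
\newtheorem*{thmUMF}{Theorem \ref{thm:umf}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem*{claim*}{Claim}
\numberwithin{equation}{section}

\newcommand{\KK}{\mathcal K}
\newcommand{\PP}{\mathcal P}
\newcommand{\res}{\mathord{\upharpoonright}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\LE}{LE}

\begin{document}
\title{Ramsey Expansions of Product-Closed Binary Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every amalgamation class in a finite binary relational language that is closed under direct products has a precompact Ramsey expansion. The expansion is the same in all cases: one adds a linear extension of the poset of one-point extensions. This also describes the universal minimal flow of the automorphism group of the Fra\"\i ss\'e limit. The class need not be finitely bounded or have strong amalgamation, and its limit may define equivalence relations and partial orders. Under a primality condition, the expansion can be taken in a finite binary language. Braunfeld's Ramsey theorem for $\Lambda$-ultrametric spaces follows.
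\end{abstract}

\maketitle

\section{Introduction}

In \cite{Bra}, Braunfeld found Ramsey expansions of the generic $\Lambda$-ultrametric space, for $\Lambda$ a finite distributive lattice. Behind results of this kind lies the question of Bodirsky, Pinsker and Tsankov \cite{BPT} whether every homogeneous structure in a finite relational language has a homogeneous Ramsey expansion in a finite relational language. The $\omega$-categorical version was refuted in \cite{EHN}. Recently Bodirsky, Hubi\v cka and Kone\v cn\'y \cite{BHK} refuted the original one, with a structure having a quaternary relation and no precompact Ramsey expansion at all. They ask what happens for binary languages, both in the original and in the precompact form \cite[Question 1 and the paragraph following Question 2]{BHK}.

The known positive results usually begin with a concrete description of the class. One lists its constraints, finds a procedure for completing partial structures, identifies the definable equivalence relations, and then verifies the hypotheses of a theorem of Hubi\v cka and Ne\v set\v ril \cite{HN}. This is the route taken in \cite{Bra}, and for semigroup-valued metric spaces in \cite{Kon}. We show that all of this information can be replaced by a single property of $\Lambda$-ultrametric spaces, namely that they are closed under direct products.

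The one-point extensions of a finite structure $B$ are partially ordered by inclusion of their relations. For a product-closed amalgamation class $\KK$, let $\KK^\prec$ consist of the members of $\KK$ equipped with a linear extension of this partial order (Definition \ref{def:lift}).

\begin{thmMain}[Main Theorem]
Let $\KK$ be a product-closed amalgamation class in a finite language of unary and binary relations. Then $\KK^\prec$ is a Ramsey amalgamation class, and its Fra\"\i ss\'e limit is a precompact expansion of that of $\KK$. In particular, $\KK$ has finite Ramsey degrees.
\end{thmMain}

This applies to every binary amalgamation class defined by a set, finite or infinite, of universal Horn sentences. Thus it treats partial orders, metric spaces with a finite distance set, $\Lambda$-ultrametric spaces and binary free amalgamation classes by one argument, and it requires no classification of the classes it covers. The dynamical form of the result is as follows.

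\begin{thmUMF}
Let $\Gamma$ be the Fra\"\i ss\'e limit of a class as in Theorem \ref{thm:main}, and let $\LE(\Gamma)$ be the space of linear extensions of its posets of finitely based types. Then every minimal subflow of $\LE(\Gamma)$ is the universal minimal flow of $\Aut(\Gamma)$. In particular, this flow is metrizable.
\end{thmUMF}

The language of $\KK^\prec$ is infinite. Theorem \ref{thm:finite} gives a condition under which it can be replaced by a finite binary language, preserving finite boundedness. In Corollary \ref{cor:lambda} we deduce the main theorem of \cite{Bra}.

The proof uses the Graham--Rothschild theorem together with the partite lemma of Ne\v set\v ril and R\"odl \cite{NR}. Coding points by words in order to apply the Graham--Rothschild theorem is a known device; see Ma\v sulovi\'c \cite{Mas} and Hubi\v cka \cite{Hub} for partial orders and metric spaces. There the relations between two points are computed from their words, which requires knowing the axioms of the class. Here the words only give upper bounds for the relations. The main point is a notion of \emph{bound} (Definition \ref{def:bound}), which is weaker than that of a one-point extension but, unlike the latter, is preserved by free amalgamation (Lemma \ref{lem:glue}). Bounds prevent amalgamation from ever creating a relation that would obstruct the partite lemma. As a result, we need neither closure operations nor a local finiteness condition.

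The question of \cite{BHK} for arbitrary binary classes is not settled here. Within the product-closed setting, the following also remain.

\begin{question}
Can the Ramsey expansion in Theorem \ref{thm:main} always be chosen homogeneous in a finite relational language?
\end{question}

\begin{question}
Does every product-closed amalgamation class in a finite relational language, of any arity, have finite Ramsey degrees?
\end{question}

\section{Ramsey Classes}

An \emph{amalgamation class} is a class of finite structures, with countably many isomorphism types, that is closed under isomorphism and substructure and has the amalgamation property. We allow the empty structure, so joint embedding is a case of amalgamation. The class is \emph{finitely bounded} if it is defined by finitely many forbidden substructures.

We color embeddings throughout. Write $C\to(B)^A_{r,t}$ if for every $r$-coloring of $\Emb(A,C)$ there is $g\in\Emb(B,C)$ such that $g\circ\Emb(A,B)$ receives at most $t$ colors, and omit $t$ when $t=1$. The \emph{Ramsey degree} of $A$ in $\KK$ is the least $t$ such that for all $B\in\KK$ and $r$ there is $C\in\KK$ with $C\to(B)^A_{r,t}$. A \emph{Ramsey class} is one in which all degrees are $1$. A hereditary Ramsey class with the joint embedding property has the amalgamation property \cite{Nes}.

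An expansion of $\KK$ is \emph{precompact} if each $A\in\KK$ has only finitely many expansions. If the expansion is a Ramsey class, their number bounds the Ramsey degree of $A$, as one sees by applying the Ramsey property to each of them in turn.

We need two classical theorems. A \emph{line} over a finite alphabet $U$ is a word $\ell\in(U\cup\{*\})^N$ in which $*$ occurs. For $u\in U$, the word $\ell(u)\in U^N$ results from substituting $u$ for $*$.

\begin{theorem}[Hales--Jewett \cite{HJ}]\label{thm:HJ}
For every finite non-empty $U$ and every $r$, there is $N$ such that every $r$-coloring of $U^N$ is constant on $\{\ell(u):u\in U\}$ for some line $\ell$.
\end{theorem}

A surjection $s$ between finite linear orders is \emph{rigid} if $t\mapsto\min s^{-1}(t)$ is increasing. Rigid surjections are closed under composition. We write $[n]=\{1,\dots,n\}$.

\begin{theorem}[Graham--Rothschild \cite{GR}]\label{thm:GR}
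For all finite non-empty linear orders $S,T$ and every $r$, there is $n$ with the following property. For every $r$-coloring of the rigid surjections $[n]\to S$, there is a rigid surjection $s\colon[n]\to T$ such that all maps $v\circ s$, with $v\colon T\to S$ a rigid surjection, have the same color.
\end{theorem}

\section{Product-Closed Classes and Their Types}

Let $L$ be a finite language of unary and binary relations. The \emph{sort} of a point is the isomorphism type of the one-point substructure on it. By a \emph{homomorphism} we always mean a map preserving both relations and sorts.

\begin{definition}
The \emph{product} $A\times B$ consists of the pairs $(a,b)$ with $a\in A$ and $b\in B$ of the same sort, a relation holding iff it holds in both coordinates. A class is \emph{product-closed} if it contains $A\times B$ whenever it contains $A$ and $B$.
\end{definition}

Since $A\times B$ is a substructure of the usual direct product, a hereditary class closed under the usual direct products is product-closed. This includes every class defined by universal Horn sentences.

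\begin{example}
Partial orders are product-closed. So are metric spaces with distances in a finite set, and $\Lambda$-ultrametric spaces, in the language with a relation $d(x,y)\le\lambda$ for each distance $\lambda$.
\end{example}

\begin{example}
Take a binary class defined by forbidding a family of structures in each of which every two distinct points are related. Present it with one predicate for each sort, and one binary relation for each isomorphism type of related pair of distinct points. In a product, a set of pairwise related points then projects isomorphically into each factor. Hence the class is product-closed.
\end{example}

From now on, $\KK$ is a product-closed amalgamation class of $L$-structures, $\Gamma$ is its Fra\"\i ss\'e limit, and $e$ ranges over the finitely many sorts occurring in $\KK$. Let $\Sigma$ be the power set of the set of formulas $x=y$, $R(x,y)$ and $R(y,x)$, for binary $R\in L$. Functions into $\Sigma$ are ordered by pointwise inclusion, and $\wedge$ denotes their pointwise intersection.

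\begin{definition}
Let $B\subseteq B'\in\KK$, and let $x\in B'$ have sort $e$. The \emph{type} $\tp(x/B)\colon B\to\Sigma$ sends $b$ to the set of formulas satisfied by $(x,b)$. The finite poset of all types over $B$ obtained in this way from points of sort $e$ is denoted $S_e(B)$. For $q\in S_e(B)$, we write $B+q$ for the corresponding structure on $B\cup\{x\}$.
\end{definition}

We allow $x\in B$, in which case $B+q=B$. By amalgamation, every type over a substructure of $B$ extends to a type over $B$.

\begin{lemma}\label{lem:meet}
Let $h\colon P\to D$ be a homomorphism between members of $\KK$. If $p\in S_e(P)$ and $q\in S_e(D)$, then $p\wedge(q\circ h)\in S_e(P)$. In particular, $S_e(P)$ is closed under $\wedge$.
\end{lemma}

\begin{proof}
The map $b\mapsto(b,h(b))$ embeds $P$ into $(P+p)\times(D+q)$. The pair consisting of the realizations of $p$ and $q$ has sort $e$, and its type over this copy of $P$ is $p\wedge(q\circ h)$.
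\end{proof}

\begin{lemma}\label{lem:pushout}
Let $Q$ be a common substructure of $P_1,P_2\in\KK$. There are $P\in\KK$ and embeddings $j_k\colon P_k\to P$ agreeing on $Q$ such that
\begin{enumerate}
\item $P=j_1(P_1)\cup j_2(P_2)$;
\item for all $D\in\KK$ and all homomorphisms $h_k\colon P_k\to D$ agreeing on $Q$, there is a homomorphism $h\colon P\to D$ with $h\circ j_k=h_k$ for $k=1,2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Up to isomorphism, there are finitely many triples $(D,h_1,h_2)$ as in (2) with $D=h_1(P_1)\cup h_2(P_2)$. Form the product of the structures $D$ over these triples. Let $j_k$ be the homomorphism into this product whose coordinates are the maps $h_k$, and let $P$ be the union of the two images. The projections give (2). One of the triples is an amalgam, so $j_k$ has a coordinate that is an embedding, and is therefore an embedding itself.
\end{proof}

We call $P$ the \emph{free amalgam} of $P_1$ and $P_2$ over $Q$. It may have relations between the two sides, and it may identify points outside $Q$.

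\begin{definition}
Let $A\subseteq B\in\KK$ and $q\in S_e(A)$. The \emph{free extension} $q^B\in S_e(B)$ is the meet of all $p\in S_e(B)$ with $q\le p\res A$.
\end{definition}

Since $q$ has some extension to $B$, we have $q^B\res A=q$. Hence, for $p\in S_e(B)$,
\begin{equation}\label{eq:adj}
q^B\le p\iff q\le p\res A .
\end{equation}
It follows that $q\mapsto q^B$ is an embedding of posets, and that $(q^B)^C=q^C$ whenever $B\subseteq C\in\KK$. For an embedding $u\colon A\to B$, we write $u_*\colon S_e(A)\to S_e(B)$ for the corresponding map.

\begin{definition}\label{def:lift}
The class $\KK^\prec$ consists of the pairs $(B,\prec)$, where $B\in\KK$ and $\prec$ specifies a linear extension of $S_e(B)$ for each sort $e$. An embedding $(A,\prec)\to(B,\prec)$ is an embedding $u\colon A\to B$ such that $u_*$ preserves $\prec$.
\end{definition}

To view $\KK^\prec$ as a class of relational structures, take a relation symbol for each enumerated $A\in\KK$, each $e$, and each pair $q,q'\in S_e(A)$. It holds of the tuples given by the embeddings $u$ of $A$ with $u_*q\prec u_*q'$. Since free extensions compose, this yields the embeddings just described. Thus $\KK^\prec$ is a hereditary precompact expansion of $\KK$ in a countable language.

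\section{The Classes $\KK_n$}

Types over $P_1$ and $P_2$ that agree on $Q$ need not combine to a type over the free amalgam, because a point realizing both may force further relations between the two sides. We therefore pass to a weaker notion.

\begin{definition}\label{def:bound}
A \emph{bound} of sort $e$ on $P\in\KK$ is a function $f\colon P\to\Sigma$ such that
\begin{enumerate}
\item[(B1)] $f\res\{b\}\in S_e(\{b\})$ for every $b\in P$;
\item[(B2)] $p\wedge f\in S_e(P)$ for every $p\in S_e(P)$.
\end{enumerate}
\end{definition}

\begin{example}
Let $\KK$ be the class of sets with an equivalence relation $E$. A type relates $x$ to at most one $E$-class, while a bound may relate $x$ to any union of $E$-classes.
\end{example}

\begin{lemma}\label{lem:bounds}
Let $P\in\KK$.
\begin{enumerate}
\item If $\pi\colon P\to A$ is a homomorphism with $A\in\KK$, and $q\in S_e(A)$, then $q\circ\pi$ is a bound. In particular, types are bounds.
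\end{enumerate}
Now let $f$ be a bound of sort $e$ on $P$, and let $B\subseteq P$.
\begin{enumerate}
\setcounter{enumi}{1}
\item $f\res B$ is a bound on $B$.
\item For $q\in S_e(B)$, we have $q^P\le f$ iff $q\le f\res B$.
\item If $f(b)$ contains the formula $x=y$, then $\tp(b/P)\le f$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), condition (B1) holds because $\pi$ preserves sorts, and (B2) is Lemma \ref{lem:meet}. Part (2) holds because every type over $B$ extends to $P$.

For (3), suppose $q\le f\res B$. Then $q^P\wedge f$ is a type whose restriction to $B$ is $q$, so $q^P\le q^P\wedge f$ by \eqref{eq:adj}. The converse follows by restricting to $B$.

For (4), condition (B1) shows that $b$ has sort $e$. So $\tp(b/P)\wedge f$ is a type, and it asserts $x=b$. The only such type is $\tp(b/P)$.
\end{proof}

\begin{lemma}\label{lem:glue}
Let $(P,j_1,j_2)$ be the free amalgam of $P_1$ and $P_2$ over $Q$. Let $f_1,f_2$ be bounds of sort $e$ on $P_1,P_2$ that agree on $Q$. Then there is a bound $f$ of sort $e$ on $P$ with $f\circ j_k=f_k$ for $k=1,2$.
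\end{lemma}

\begin{proof}
We begin with the following.

\begin{claim*}
For every $p\in S_e(P)$, there is $p'\in S_e(P)$ such that $p'\circ j_k=(p\circ j_k)\wedge f_k$ for $k=1,2$.
\end{claim*}

\begin{proof}[Proof of Claim]
By (B2), $g_k=(p\circ j_k)\wedge f_k$ is a type over $P_k$. The types $g_1$ and $g_2$ have the same restriction $g$ to $Q$. Let $D\in\KK$ be an amalgam of $P_1+g_1$ and $P_2+g_2$ over $Q+g$. We obtain embeddings $h_k\colon P_k\to D$ agreeing on $Q$, and a point of $D$ whose type $q\in S_e(D)$ satisfies $q\circ h_k=g_k$.

Let $h\colon P\to D$ be the homomorphism given by Lemma \ref{lem:pushout}. By Lemma \ref{lem:meet}, $p'=p\wedge(q\circ h)$ is a type over $P$, and
\[
p'\circ j_k=(p\circ j_k)\wedge(q\circ h_k)=g_k.\qedhere
\]
\end{proof}

We next check that $f$ is well defined. Suppose $j_1(b_1)=j_2(b_2)=b$. By (B1), there is $p\in S_e(P)$ with $p(b)=f_1(b_1)$. Computing $p'(b)$ from each side gives
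\[
f_1(b_1)=p'(b)=f_1(b_1)\cap f_2(b_2).
\]
So $f_1(b_1)\subseteq f_2(b_2)$, and equality follows by symmetry. As $P=j_1(P_1)\cup j_2(P_2)$, there is a unique function $f$ with $f\circ j_k=f_k$. It inherits (B1). It satisfies (B2) because $p\wedge f$ is the type $p'$ of the claim.
\end{proof}

This is where the arity of $L$ matters. A bound is determined by its values on points, and every point of the free amalgam lies on one of the two sides. Thus amalgamation introduces no new values of a bound.

\begin{definition}
The class $\KK_n$ consists of the structures $P\in\KK$ equipped with a bound $f_{i,e}$ of sort $e$ for each $i\in[n]$ and each sort $e$. The \emph{word} of $b\in P$ is the family $(f_{i,e}(b))_{i,e}$. A \emph{$\KK_n$-embedding} is an embedding that preserves words.
\end{definition}

By Lemma \ref{lem:bounds}(2), $\KK_n$ is hereditary. The free amalgam does not depend on the bounds, so Lemma \ref{lem:glue} can be applied to each of them separately. This gives the following.

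\begin{corollary}\label{cor:Kn}
$\KK_n$ is an amalgamation class.
\end{corollary}

\section{Transfer}

We now pass between $\KK^\prec$ and $\KK_n$ in both directions. For $B\in\KK$, put
\[
T(B)=\prod_e S_e(B).
\]
Given $s\colon[n]\to T(B)$, let $(B,s)\in\KK_n$ be the structure $B$ with the bounds $f_{i,e}=s(i)_e$. Fix an ordering of the sorts. If $(B,\prec)\in\KK^\prec$, we order $T(B)$ lexicographically, using $\prec$ on each factor. This linear order extends the product of the partial orders $\le$.

\begin{lemma}\label{lem:rigid}
Let $u\colon(A,\prec)\to(B,\prec)$ be an embedding, and let $u^*\colon T(B)\to T(A)$ be restriction of types along $u$. Then $u^*$ is a rigid surjection. For every $s\colon[n]\to T(B)$, the map $u$ is a $\KK_n$-embedding of $(A,u^*\circ s)$ into $(B,s)$.
\end{lemma}

\begin{proof}
By \eqref{eq:adj}, the least element of the fiber of $u^*$ over $t$ is $(u_*t_e)_e$. This is an increasing function of $t$, as $u_*$ preserves $\prec$. The second assertion is immediate from the definitions.
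\end{proof}

\begin{lemma}\label{lem:order}
Let $(C,f)\in\KK_n$. Then $C$ has an expansion $(C,\prec)\in\KK^\prec$ with the following property. For every $(B,\prec)\in\KK^\prec$ and every rigid surjection $s\colon[n]\to T(B)$, each $\KK_n$-embedding $(B,s)\to(C,f)$ is an embedding $(B,\prec)\to(C,\prec)$.
\end{lemma}

\begin{proof}
For $p\in S_e(C)$, let $\rho(p)$ be the least $i$ with $p\le f_{i,e}$, or $n+1$ if there is none. Then $p\le p'$ implies $\rho(p)\le\rho(p')$. So we obtain a linear extension $\prec$ of $S_e(C)$ by comparing values of $\rho$ first, and breaking ties by any fixed linear extension.

Suppose $(B,s)$ is a substructure of $(C,f)$, with $s$ a rigid surjection, and let $q\in S_e(B)$. By Lemma \ref{lem:bounds}(3),
\[
\rho(q^C)=\min\{i: q\le s(i)_e\}.
\]
The set $\{t\in T(B):q\le t_e\}$ has a least element $t^q$, which has $q$ in coordinate $e$ and the $\le$-least type in every other coordinate. Since $s$ is rigid, $\rho(q^C)=\min s^{-1}(t^q)$.

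If $q\prec q'$, then $t^q$ precedes $t^{q'}$. Using rigidity again, $\rho(q^C)<\rho(q'^C)$, and so $q^C\prec q'^C$.
\end{proof}

\section{Ramsey Theorems}

The construction in the next proof is the partite lemma and amalgamation step of \cite{NR}. The bounds are used in the claim, which makes that construction available.

\begin{lemma}\label{lem:partite}
Let $A\in\KK$, and let $\omega\colon[n]\to T(A)$ be surjective. For every $P\in\KK_n$ and every $r$, there is $P'\in\KK_n$ with $P'\to(P)^{(A,\omega)}_r$.
\end{lemma}

\begin{proof}
Let $f_{i,e}$ be the bounds of $P$. Let $U$ be the set of $\KK_n$-embeddings of $(A,\omega)$ into $P$, which we may assume is non-empty. Let $P_\omega\subseteq P$ be the union of their images.

\begin{claim*}
There is a word-preserving homomorphism $\pi\colon P_\omega\to A$ such that $\pi\circ u$ is the identity for every $u\in U$.
\end{claim*}

\begin{proof}[Proof of Claim]
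Let $a\in A$ have sort $e$. As $\omega$ is surjective, there is $i$ with $\omega(i)_e=\tp(a/A)$. In position $(i,e)$, the word of $a$ contains $x=y$, and the word of no other point of $A$ does. So the points of $A$ have distinct words. We may therefore define $\pi(b)$ to be the point of $A$ with the same word as $b$. Then $\pi(u(a))=a$ for all $u\in U$ and $a\in A$, and in particular $\pi$ preserves sorts.

Let $b,b'\in P_\omega$, put $a=\pi(b)$, and choose $(i,e)$ for $a$ as above. Then $f_{i,e}(b)$ contains $x=y$. By Lemma \ref{lem:bounds}(4),
\[
\tp(b/P)(b')\subseteq f_{i,e}(b')=\tp(a/A)(\pi(b')).
\]
Thus every relation holding of $(b,b')$ holds of $(\pi(b),\pi(b'))$.
\end{proof}

Take $N$ from Theorem \ref{thm:HJ} for $U$ and $r$. Let $Q\in\KK$ be the substructure of the $N$-th power of $P_\omega$ on
\[
\{(b_1,\dots,b_N):\pi(b_1)=\dots=\pi(b_N)\}.
\]
The common value of the $\pi(b_k)$ defines a homomorphism $\pi_Q\colon Q\to A$. By Lemma \ref{lem:bounds}(1), the functions $\omega(i)_e\circ\pi_Q$ are bounds, and they make $Q$ a member of $\KK_n$. Each $w\in U^N$ gives a $\KK_n$-embedding
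\[
\widehat w\colon(A,\omega)\to Q,\qquad a\mapsto(w_1(a),\dots,w_N(a)).
\]

For a line $\ell$, define $\lambda_\ell\colon P_\omega\to Q$ by
\[
\lambda_\ell(b)_k=\begin{cases}b&\text{if }\ell_k=*,\\ \ell_k(\pi(b))&\text{if }\ell_k\in U.\end{cases}
\]
By the claim, every coordinate of $\lambda_\ell$ is a homomorphism. At least one is the identity, so $\lambda_\ell$ is an embedding. It preserves words because $\pi_Q\circ\lambda_\ell=\pi$. Moreover $\lambda_\ell\circ u=\widehat{\ell(u)}$ for all $u\in U$.

Apply Corollary \ref{cor:Kn} once for each line, attaching a copy of $P$ along $\lambda_\ell$. This gives $P'\in\KK_n$ containing $Q$, such that each $\lambda_\ell$ extends to a $\KK_n$-embedding $g_\ell\colon P\to P'$.

Let $\chi$ be an $r$-coloring of the $\KK_n$-embeddings of $(A,\omega)$ into $P'$. Choose a line $\ell$ on which $w\mapsto\chi(\widehat w)$ is constant. Then $\chi$ is constant on $g_\ell\circ U$.
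\end{proof}

\begin{theorem}[Main Theorem]\label{thm:main}
Let $\KK$ be a product-closed amalgamation class in a finite language of unary and binary relations. Then $\KK^\prec$ is a Ramsey amalgamation class, and its Fra\"\i ss\'e limit is a precompact expansion of that of $\KK$. In particular, $\KK$ has finite Ramsey degrees.
\end{theorem}

\begin{proof}
Let $(A,\prec),(B,\prec)\in\KK^\prec$ and $r$ be given. Take $n$ from Theorem \ref{thm:GR} for $T(A)$, $T(B)$ and $r$. By Corollary \ref{cor:Kn}, there is $P\in\KK_n$ with a $\KK_n$-embedding $k_s\colon(B,s)\to P$ for every rigid surjection $s\colon[n]\to T(B)$.

List the rigid surjections $[n]\to T(A)$ as $\omega_1,\dots,\omega_m$. Put $P_0=P$, and use Lemma \ref{lem:partite} to choose $P_1,\dots,P_m\in\KK_n$ with
\[
P_j\to(P_{j-1})^{(A,\omega_j)}_r .
\]
Let $(C,\prec)$ be obtained from $P_m$ by Lemma \ref{lem:order}. We show that it witnesses the Ramsey property.

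Let $\chi$ be an $r$-coloring of the embeddings $(A,\prec)\to(C,\prec)$. By Lemma \ref{lem:order}, $\chi$ colors every $\KK_n$-embedding of every $(A,\omega_j)$ into $P_m$. Descending from $P_m$ to $P_0$, we find a $\KK_n$-embedding $g\colon P\to P_m$ and colors $c(\omega_j)$ such that
\[
\chi(g\circ v)=c(\omega_j)\quad\text{for every $\KK_n$-embedding }v\colon(A,\omega_j)\to P.
\]
Apply Theorem \ref{thm:GR} to the coloring $c$, obtaining a rigid surjection $s\colon[n]\to T(B)$. By Lemma \ref{lem:order}, $g\circ k_s$ embeds $(B,\prec)$ into $(C,\prec)$. For each embedding $u\colon(A,\prec)\to(B,\prec)$, Lemma \ref{lem:rigid} gives
\[
\chi(g\circ k_s\circ u)=c(u^*\circ s).
\]
This does not depend on $u$, by the choice of $s$. So $\KK^\prec$ is a Ramsey class.

For joint embedding, let $(B_1,\prec),(B_2,\prec)\in\KK^\prec$. For $n$ large there are rigid surjections $s_k\colon[n]\to T(B_k)$. Embed $(B_1,s_1)$ and $(B_2,s_2)$ into one member of $\KK_n$ and apply Lemma \ref{lem:order}. By \cite{Nes}, $\KK^\prec$ is therefore an amalgamation class.

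Finally, let $A\subseteq B\in\KK$. Free extension identifies $S_e(A)$ with a subposet of $S_e(B)$, and any linear extension of a subposet is the restriction of a linear extension of the whole poset. Hence every expansion of $A$ in $\KK^\prec$ extends to an expansion of $B$. The $L$-reduct of the Fra\"\i ss\'e limit of $\KK^\prec$ thus has age $\KK$ and the extension property for $\KK$, so it is isomorphic to $\Gamma$.
\end{proof}

Explicitly, the Ramsey degree of $A\in\KK$ is at most the product, over the sorts $e$, of the number of linear extensions of $S_e(A)$.

\section{Finite Languages and $\Lambda$-Ultrametric Spaces}

In this section we assume that $\KK$ has a single sort, and drop the subscript $e$. Let $\Pi$ be a set of types over the one-point structure, viewed as elements of $\Sigma$. For $\sigma\in\Pi$ and $b\in B\in\KK$, let $\langle\sigma,b\rangle\in S(B)$ be the free extension of the type $\sigma$ over $\{b\}$. Thus $\langle\sigma,b\rangle\le q$ iff $\sigma\subseteq q(b)$. Let $\Pi(B)$ be the subposet of $S(B)$ formed by these types. For $A\subseteq B$, free extension embeds $\Pi(A)$ into $\Pi(B)$.

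\begin{definition}
The set $\Pi$ is a \emph{prime basis} if the following hold.
\begin{enumerate}
\item[(P1)] A type over a point is determined by the members of $\Pi$ below it.
\item[(P2)] Let $A\subseteq B\in\KK$, $q\in S(A)$ and $g\in\Pi(B)$. If $g\le q^B$, then there is $h\in\Pi(A)$ with $h\le q$ and $g\le h^B$.
\end{enumerate}
The class $\KK^\Pi$ consists of the structures $B\in\KK$ equipped with a linear extension $\lhd$ of $\Pi(B)$. It is presented by adding to $L$ the binary relations $\langle\sigma,y\rangle\lhd\langle\sigma',y'\rangle$, for $\sigma,\sigma'\in\Pi$.
\end{definition}

\begin{theorem}\label{thm:finite}
If $\Pi$ is a prime basis, then $\KK^\Pi$ is a Ramsey amalgamation class in a finite binary language, and its Fra\"\i ss\'e limit is an expansion of $\Gamma$. If $\KK$ is finitely bounded, so is $\KK^\Pi$.
\end{theorem}

\begin{proof}
We exhibit $\KK^\Pi$ as a retract of $\KK^\prec$, in the manner of \cite[Section 5]{Bra}. Given $(B,\lhd)\in\KK^\Pi$ and distinct $q,q'\in S(B)$, say that $g\in\Pi(B)$ \emph{separates} them if it lies below exactly one of them. Such a $g$ exists by (P1). Put $q\prec q'$ if the $\lhd$-largest separating element lies below $q'$. This is a linear extension of $S(B)$. Its restriction to $\Pi(B)$ is $\lhd$, since for $g\lhd g'$ the largest separating element is $g'$.

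\begin{claim*}
Every embedding $(A,\lhd)\to(B,\lhd)$ is an embedding $(A,\prec)\to(B,\prec)$.
\end{claim*}

\begin{proof}[Proof of Claim]
Assume the embedding is an inclusion, and let $q,q'\in S(A)$ with $q^B\prec q'^B$. Let $g\le q'^B$ be the largest element separating $q^B$ and $q'^B$. By (P2), there is $h\in\Pi(A)$ with $h\le q'$ and $g\le h^B$. We have $h\not\le q$, as otherwise $g\le q^B$. So $h^B$ also separates $q^B$ and $q'^B$, and maximality gives $g=h^B$. The free extension of any element separating $q$ and $q'$ separates $q^B$ and $q'^B$. Hence $h$ is the largest element of $\Pi(A)$ separating $q$ and $q'$, and $q\prec q'$.
\end{proof}

Given $(A,\lhd)$, $(B,\lhd)$ and $r$, Theorem \ref{thm:main} provides a Ramsey witness $(C,\prec)$ for $(A,\prec)$ and $(B,\prec)$. Let $\lhd$ be the restriction of $\prec$ to $\Pi(C)$. The $\prec$-embeddings of $A$ and $B$ into $C$ are $\lhd$-embeddings, and by the claim the $\lhd$-embeddings of $A$ into $B$ are $\prec$-embeddings. So $(C,\lhd)$ is a Ramsey witness in $\KK^\Pi$. Joint embedding transfers in the same way. Amalgamation and the assertion about the limit follow as in Theorem \ref{thm:main}.

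Whether $\langle\sigma,b\rangle\le\langle\sigma',b'\rangle$ depends only on the substructure on $\{b,b'\}$. Hence being a linear extension of $\Pi(B)$ is expressed by finitely many universal sentences in three variables. This gives the last assertion.
\end{proof}

We now turn to the classes of \cite{Bra}. Let $\Lambda$ be a finite distributive lattice, whose top element we do not count as meet-irreducible. A \emph{$\Lambda$-ultrametric space} has a $\Lambda$-valued metric with $d(x,z)\le d(x,y)\vee d(y,z)$. We identify $E\in\Lambda$ with the equivalence relation $d(x,y)\le E$.

Fix finitely many pairs $E_i<F_i$ in $\Lambda$, such that the $E_i$ are exactly the meet-irreducibles, possibly with repetitions. The corresponding \emph{well-equipped lift} consists of the finite $\Lambda$-ultrametric spaces carrying, for each $i$, a partial order $\le_i$ on the $E_i$-classes in which two classes are comparable iff they lie in the same $F_i$-class. We use one fact from \cite[Section 3]{Bra}: each $\le_i$ extends to a linear order of all the $E_i$-classes that is definable in the Fra\"\i ss\'e limit. By homogeneity the definition can be taken quantifier-free, so these linear orders are preserved by embeddings.

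Well-equipped lifts are not themselves product-closed, but they become so when the orders are allowed to be partial.

\begin{corollary}[Braunfeld \cite{Bra}]\label{cor:lambda}
Every well-equipped lift is a Ramsey class.
\end{corollary}

\begin{proof}
Let the language $\PP$ consist of the meet-irreducibles $E$ and the symbols $\le_i$, $\ge_i$. Let $\KK$ be defined by the following Horn conditions.
\begin{enumerate}
\item Each $E$ is an equivalence relation, $E\subseteq E'$ whenever $E\le E'$ in $\Lambda$, and the intersection of all the $E$ is equality.
\item Each $\le_i$ is a preorder with converse $\ge_i$, and their intersection is $E_i$.
\item The relation $\le_i$ is contained in every meet-irreducible $E\ge F_i$.
\end{enumerate}
Meet-irreducibles in a distributive lattice are meet-prime, so structures satisfying (1) correspond to $\Lambda$-ultrametric spaces via $d(x,y)=\bigwedge\{E:xEy\}$. The lift is then the subclass of $\KK$ in which each $\le_i$ is total on each $F_i$-class.

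To amalgamate $B_1,B_2\in\KK$ over $A=B_1\cap B_2$, take the transitive closure of each $R\in\PP$ on $B_1\cup B_2$. This adds nothing within either side, and for $x,y$ on opposite sides,
\begin{equation}\label{eq:path}
xRy\iff xRa\text{ and }aRy\text{ for some }a\in A.
\end{equation}
All the required inclusions persist. If $x\le_i a\le_i y\le_i a'\le_i x$ with $a,a'\in A$, then $a$ and $a'$ are $E_i$-equivalent, and hence so are all four points. Thus (2) persists as well. Identifying the points related by every $E$ now gives an amalgam in $\KK$. So $\KK$ is a product-closed amalgamation class with one sort.

For $R\in\PP$, let $\sigma_R$ be the least type over a point containing $R(x,y)$, and let $\Pi$ be the set of these types. Condition (P1) is clear. For (P2), suppose $q^B$ asserts $xRb$. Then so does the extension of $q$ given by the above amalgam of $A+q$ and $B$. By \eqref{eq:path}, there is $a\in A$ such that $q$ asserts $xRa$ and $aRb$ holds, and $h=\langle\sigma_R,a\rangle$ is as required. Taking $A$ to be a single point, the same argument shows
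\[
\langle\sigma_R,b\rangle\le\langle\sigma_{R'},b'\rangle\iff\sigma_R\subseteq\sigma_{R'}\text{ and }b'Rb.
\]

Fix a linear extension of $(\Pi,\subseteq)$, and one symbol $R$ representing each member of $\Pi$. Let $B$ belong to the lift. For each $R$, the fact quoted above supplies a quantifier-free definable linear order on the classes of $R\cap R^{-1}$ that extends $R$. Order the types $\langle\sigma_R,b\rangle$ first by $\sigma_R$, and then by the reverse of this linear order. This expands $B$ to a member of $\KK^\Pi$, and embeddings between members of the lift preserve the expansion.

Given $A,B$ in the lift and a number of colors, Theorem \ref{thm:finite} now provides a Ramsey witness $C\in\KK$. Extend each $\le_i$ on $C$ to a linear order of the $E_i$-classes within each $F_i$-class. The result lies in the lift. Every embedding of $A$ or $B$ into $C$ remains an embedding, since on $A$ and $B$ the orders were already total within $F_i$-classes. So the result is still a Ramsey witness.
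\end{proof}

\section{The Universal Minimal Flow}

We return to an arbitrary product-closed $\KK$, and put $G=\Aut(\Gamma)$.

\begin{definition}
The poset of \emph{finitely based types} of sort $e$ over $\Gamma$ is the direct limit, under free extension, of the posets $S_e(A)$ for finite $A\subseteq\Gamma$. Let $\LE(\Gamma)$ be the space of all choices of a linear extension of this poset for each $e$, with the topology of pointwise convergence.
\end{definition}

This is a compact metrizable $G$-flow. Its points are precisely the expansions of $\Gamma$ all of whose finite substructures lie in $\KK^\prec$. The argument below is the standard one from \cite{KPT} and \cite{NVT}.

\begin{theorem}\label{thm:umf}
Let $\Gamma$ be the Fra\"\i ss\'e limit of a class as in Theorem \ref{thm:main}. Then every minimal subflow of $\LE(\Gamma)$ is the universal minimal flow of $\Aut(\Gamma)$. In particular, this flow is metrizable.
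\end{theorem}

\begin{proof}
By Theorem \ref{thm:main}, there is $z\in\LE(\Gamma)$ such that $(\Gamma,z)$ is the Fra\"\i ss\'e limit of $\KK^\prec$. The orbit of $z$ is dense, since $\Gamma$ is homogeneous and $(\Gamma,z)$ has age $\KK^\prec$. By \cite{KPT}, the automorphism group of the Fra\"\i ss\'e limit of a Ramsey class is extremely amenable. So $H=\Aut(\Gamma,z)$ fixes a point $y$ in any given $G$-flow $Y$.

Consider the $G$-equivariant map $gz\mapsto gy$. If $gz$ and $g'z$ agree on a finite set $A$, then homogeneity of $(\Gamma,z)$ gives $g'\in G_AgH$, where $G_A$ is the pointwise stabilizer of $A$. Hence $g'y\in G_A\,gy$. As $Y$ is compact and the action is continuous, the map is uniformly continuous, and so it extends to a $G$-map $\LE(\Gamma)\to Y$.

Thus every minimal subflow of $\LE(\Gamma)$ maps into every $G$-flow, and hence onto every minimal one.
\end{proof}

\end{document}
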